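# A short proof of exponential stability for the linearized viscous Saint-Venant equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hayat and Lichtlé proved that the linearized viscous Saint-Venant equations are exponentially stable in $L^2$ for small viscosity. They assume explicit conditions on the boundary gains and a lower bound on the Froude number. We give a short, self-contained proof. An integrating factor removes the depth–velocity cross term from the energy identity, after which the sign of the dissipation can be read off term by term. No boundary-layer expansion of the steady state is needed. The proof does not use the bound on the Froude number, so it covers all subcritical inflow data.

## 1. Introduction

### The problem

Fix $g,\kappa,L>0$. Let $\mu>0$ be the viscosity and put $\nu=4\mu$. The viscous Saint-Venant equations of Gerbeau and Perthame [3], for the depth $H$ and the velocity $V$ on $[0,L]$, are

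$$
H_t+(HV)_x=0,\qquad V_t+VV_x+gH_x+\frac fH=\frac{\nu}{H}(HV_x)_x,\qquad f=\frac{3\mu\kappa V}{3\mu+\kappa H}.
$$

From now on $(H,V)$ denotes the steady state with

$$
H(0)=H_0>0,\qquad V(0)=V_0>0,\qquad V'(0)=0,\qquad\text{where } gH_0>V_0^2, \tag{1}
$$

and $f$ is evaluated along it. The discharge $q=HV=H_0V_0$ is constant. The linearized equations for the perturbation $y=(h,v)$ are

$$
h_t+(Vh)_x+(Hv)_x=0, \tag{2a}
$$

$$
v_t+(Vv)_x+Gh_x-kh+\frac fq\,v=\frac\nu H(Hv_x)_x, \tag{2b}
$$

where

$$
G=g-\frac{\nu V'}{H},\qquad k=\frac{f-\nu H'V'}{H^2}+\frac{f^2}{3\mu q}.
$$

This is the system $y_t+Ay_{xx}+By_x+Cy=0$ of [5, §2] written row by row, with $G=B_{21}$ and $k=-C_{21}$. The boundary conditions are

$$
v(t,0)=-b_0h(t,0),\qquad v_x(t,0)=0,\qquad v(t,L)=b_1h(t,L)+\mu c_1v_x(t,L). \tag{3}
$$

The conditions on the gains in [5] are

$$
b_0\in(b_0^-,b_0^+),\qquad b_1\notin[b_1^-,b_1^+],\qquad c_1\in(c_1^-,c_1^+), \tag{4}
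$$

where

$$
b_0^\pm=g\left(\frac1V\pm\sqrt{\frac1{V^2}-\frac1{gH}}\right)\Bigg|_{x=0},\qquad
b_1^\pm=g\left(-\frac1V\pm\sqrt{\frac1{V^2}-\frac1{gH}}\right)\Bigg|_{x=L},
$$

$$
c_1^\pm=\frac{4\left(-V-b_1H\pm\sqrt{V\,(HVb_1^2/g+2Hb_1+V)}\right)}{gH-V^2}\Bigg|_{x=L}.
$$

Write (2) as $y_t=\mathcal Ay$ in $L^2=L^2((0,L);\mathbb R^2)$, with the dense domain

$$
D=\{(h,v)\in W^{1,2}(0,L)\times W^{2,2}(0,L):\ \text{(3) holds}\}.
$$

As in [5, Appendix D], solutions are understood in the semigroup sense. A solution with initial value $y_0$ is thus a function $y\in C([0,\infty);L^2)$ such that $\int_0^ty\in D$ and $y(t)=y_0+\mathcal A\int_0^ty$ for all $t\ge0$.

### Previous results

For the inviscid equations, Bastin and Coron [1] used the energy $\int(gh^2+Hv^2)\,dx$ as a Lyapunov function. Hayat and Shang [6] treated arbitrary friction and slope with a functional that contains a term in $hv$. Hayat and Lichtlé showed that viscosity rules out such a term [5, Proposition 3.1]. Their main result is the following.

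**Theorem** (Hayat–Lichtlé [5, Theorem 3.1]). *Assume (1), (4) and*

$$
gH_0<(2+\sqrt2)\,V_0^2. \tag{5}
$$

*Then, for all sufficiently small $\mu>0$, the system (2)–(3) is well posed and exponentially stable in $L^2$.*

They also assume that the steady state satisfies the nonlinear boundary conditions from which (3) is derived. That assumption plays no role in the linear problem.

To our knowledge, theirs is the only proof in the literature. Condition (5) says that the Froude number $V_0/\sqrt{gH_0}$ exceeds $(2+\sqrt2)^{-1/2}\approx0.54$. It is listed as a limitation in [5, Remark 3.2].

### What is new

**Theorem 1.** *Let $H_0,V_0>0$ satisfy $gH_0>V_0^2$. There are $\mu_\circ,\gamma,M>0$, depending only on $g,\kappa,L,H_0,V_0$, such that the following holds for every $\mu\in(0,\mu_\circ)$.*

*The steady state (1) exists on $[0,L]$, is unique, and satisfies $gH>V^2$. For all gains satisfying (4) and every $y_0\in L^2$, the system (2)–(3) has a unique solution with initial value $y_0$, and*

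$$
\|y(t)\|_{L^2}\le Me^{-\gamma\mu t}\,\|y_0\|_{L^2}\qquad(t\ge0).
$$

The endpoints $b_1^\pm$ and $c_1^\pm$ depend on $\mu$ through $(H(L),V(L))$. Theorem 1 takes (4) literally and allows the gains to vary with $\mu$. One may instead fix the gains and impose (4) in the limit $\mu=0$, as in the continuity argument of [5, §4.2]. Such gains satisfy (4) for all small $\mu$, because the inequalities are strict and $(H(L),V(L))\to(H_0,V_0)$ by (7) below.

Theorem 1 therefore contains the Hayat–Lichtlé theorem under either reading. It also drops (5), and its constants do not depend on the gains.

The main contribution is the proof. We choose a weight $r(x)$ that is an integrating factor for the terms of (2b) involving $h$:

$$
r\,(Gh_x-kh)=(rGh)_x.
$$

In the balance law for $r(Gh^2+Hv^2)$, the whole coupling between $h$ and $v$ is then an exact derivative.

Weighted energies are classical. See Goodman [4] for viscous shocks, Melinand and Zumbrun [9] for compressible flow on an interval, and Herty and Thein [7] for boundary control of symmetric hyperbolic systems. The unweighted density $Gh^2+Hv^2$, the discriminant test at $x=L$, and the use of variation of constants and of the Lumer–Phillips theorem come from [5]. We use no result of [5]. Section 3 compares the two proofs.

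## 2. Proof of Theorem 1

The letters $c$ and $C$ denote positive constants that may change from line to line. These constants, those in $O(\cdot)$, and the meaning of "small $\mu$" depend only on $g,\kappa,L,H_0,V_0$. Throughout, $\mu$ is small.

### Step 1. The steady state

Put $z=HV'$. Since $H=q/V$, we have $H'=-z/V$, and the steady equations become

$$
V'=\frac{Vz}{q},\qquad \nu z'=f-\Gamma z,\qquad\text{where }\ \Gamma=\frac{gq}{V^2}-V=\frac{gH-V^2}{V}. \tag{6}
$$

This is a smooth ODE for $(V,z)$ in the region $V>0$. It has a unique maximal solution starting from $(V_0,0)$.

By (1), we can fix a compact interval $I\subset(0,\infty)$, with $V_0$ in its interior, on which $\Gamma$ is a positive function of $V$. As long as $V$ stays in $I$, we have $\Gamma\ge c$ and $c\mu\le f\le C\mu$. Hence

$$
0\le z(x)=\frac1\nu\int_0^xf(s)\exp\Big(-\frac1\nu\int_s^x\Gamma\Big)\,ds\le\frac{\sup f}{\inf\Gamma}\le C\mu,
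$$

and so $0\le V'\le C\mu$. For small $\mu$, then, $V$ cannot reach the boundary of $I$ at any $x\le L$, and $z$ stays bounded. The solution therefore exists on $[0,L]$ and satisfies $gH>V^2$ there. Moreover,

$$
(H,V)=(H_0,V_0)+O(\mu),\qquad z,\ V',\ -H'\in[0,C\mu],\qquad c\mu\le f\le C\mu. \tag{7}
$$

The definitions of $G$ and $k$ now give

$$
G(0)=g,\qquad G=g+O(\mu^2),\qquad k\ge f/H^2\ge c\mu. \tag{8}
$$

### Step 2. The weighted energy identity

Define

$$
\sigma=\frac{k+G'}{G},\qquad r(x)=\exp\Big(-\int_0^x\sigma\Big),\qquad E=\int_0^Lr\,(Gh^2+Hv^2)\,dx,
$$

so that $r'=-\sigma r$ and $(rG)'=-rk$. Differentiating $G=g-\nu z/H^2$ and using (6) gives $G'=(\Gamma z-f+2\nu H'V')/H^2$. Thus

$$
k+G'=\frac{f^2}{3\mu q}+\frac{\Gamma z}{H^2}+\frac{\nu H'V'}{H^2}.
$$

By (7), the first term lies in $[c\mu,C\mu]$, the second lies in $[0,C\mu]$, and the third is $O(\mu^3)$. Therefore

$$
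0\le\sigma\le C\mu,\qquad c\le r\le1. \tag{9}
$$

In Steps 2–4, $y=(h,v)$ is any element of $D$, and $(h_t,v_t)$ stands for $\mathcal Ay$. A dot denotes the derivative of a functional at $y$ in the direction $\mathcal Ay$. Since $h,v,v_x\in W^{1,2}$, the product rule applies and their boundary values are defined.

Multiply (2a) by $2rGh$, multiply (2b) by $2rHv$, and add. The product rule gives

$$
\begin{aligned}
2rGh\,(Hv)_x+2rHv\,(Gh_x-kh)&=(2rGHhv)_x,\\
2rGh\,(Vh)_x&=(rGVh^2)_x+r\,(kV+GV')\,h^2,\\
2rHv\,(Vv)_x&=(rqv^2)_x+r\,(2z+\sigma q)\,v^2,\\
-2\nu rv\,(Hv_x)_x&=-(2\nu rHvv_x)_x+2\nu rH\,(v_x^2-\sigma vv_x).
\end{aligned}
$$

The friction term contributes $2r(f/V)v^2$. Integrating over $[0,L]$, we obtain the exact identity

$$
\dot E=-\big[rF\big]_0^L-\int_0^LrR\,dx, \tag{10}
$$

where

$$
\begin{aligned}
F&=G\,(Vh^2+2Hhv)+qv^2-2\nu Hvv_x,\\
R&=(kV+GV')\,h^2+\Big(\frac{2f}{V}+2z+\sigma q\Big)v^2+2\nu Hv_x^2-2\nu\sigma H\,vv_x.
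\end{aligned}
$$

By (7)–(9), each of $kV$, $2f/V$ and $2\nu H$ is at least $c\mu$. The terms $GV'$, $2z$ and $\sigma q$ are nonnegative. The coefficient of $vv_x$ is $O(\mu^2)$. Hence

$$
R\ge c\mu\,(h^2+v^2+v_x^2). \tag{11}
$$

### Step 3. The boundary terms

At $x=0$ we have $G=g$, $v_x=0$ and $v=-b_0h$. By (4),

$$
F(0)=(gV_0-2gH_0b_0+qb_0^2)\,h(0)^2=q\,(b_0-b_0^-)(b_0-b_0^+)\,h(0)^2\le0.
$$

Now evaluate everything at $x=L$. Let $F_g$ be the expression $F$ with $G$ replaced by $g$. Put $s=\mu v_x$, so that $v=b_1h+c_1s$ and $2\nu Hvv_x=8Hvs$. Then $F_g=\alpha h^2+2\beta hs+\delta s^2$, with

$$
\alpha=gV+2gHb_1+qb_1^2,\qquad \beta=(gH+qb_1)\,c_1-4Hb_1,\qquad \delta=qc_1^2-8Hc_1.
$$

By (4), $\alpha=q\,(b_1-b_1^-)(b_1-b_1^+)>0$. In particular the radicand $V\alpha/g$ in $c_1^\pm$ is positive. By (4) again,

$$
\begin{aligned}
\beta^2-\alpha\delta&=gH\Big[(gH-V^2)\,c_1^2+8\,(V+Hb_1)\,c_1+\frac{16Hb_1^2}{g}\Big]\\
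&=gH\,(gH-V^2)(c_1-c_1^-)(c_1-c_1^+)<0.
\end{aligned}
$$

So $F_g\ge0$. Since $F-F_g=(G-g)(Vh^2+2Hhv)$, estimate (8) gives $F(L)\ge-C\mu^2|y(L)|^2$. Together with (9)–(11), this yields

$$
\dot E\le-c\mu N+C\mu^2|y(L)|^2,\qquad\text{where }\ N=\int_0^L(h^2+v^2+v_x^2)\,dx. \tag{12}
$$

### Step 4. The Lyapunov inequality

To absorb the last term in (12), let $J=\int_0^LxVh^2\,dx$. Multiplying (2a) by $2xVh$ and integrating gives

$$
\dot J=-L\,V(L)^2h(L)^2+\int_0^L\big(V^2h^2-2xVh\,(Hv)_x\big)\,dx\le-c\,h(L)^2+CN.
$$

Also $Lv(L)^2=\int_0^L(v^2+2xvv_x)\,dx\le CN$. Hence $\dot J\le-c|y(L)|^2+CN$.

Put $\Phi=E+\mu^{3/2}J$. Then $c\|y\|_{L^2}^2\le\Phi\le C\|y\|_{L^2}^2$, and

$$
\dot\Phi\le-(c\mu-C\mu^{3/2})\,N-(c\mu^{3/2}-C\mu^2)\,|y(L)|^2.
$$

Since $N\ge\|y\|_{L^2}^2$, there is a constant $\gamma>0$ such that, for small $\mu$,

$$
\dot\Phi\le-2\gamma\mu\,\Phi\qquad\text{for all }y\in D. \tag{13}
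$$

### Step 5. Well-posedness and decay

We first show that $\mathcal A:D\to L^2$ is onto. Let $\psi\in L^2$. Since $V>0$ and $\nu>0$, the first row of $\mathcal Ay=\psi$ can be solved for $h_x$, and then the second for $v_{xx}$. The result is a linear first-order ODE for $Z=(h,v,v_x)$, with smooth coefficients and an $L^2$ source. It has exactly one solution $Z\in W^{1,2}$ for each value $Z(0)\in\mathbb R^3$.

The conditions (3) are then three linear equations for the three components of $Z(0)$, and $\psi$ enters only their right-hand side. If $\psi=0$, a solution $y\in D$ has $\dot\Phi=0$, so $y=0$ by (13). The $3\times3$ matrix is therefore invertible, and $\mathcal A$ is onto.

We now use the Lumer–Phillips theorem [10, Chapter 1, Theorem 4.3]:

> Let $\mathcal B$ be a densely defined operator on a Hilbert space. If $\langle\mathcal By,y\rangle\le0$ on its domain and $\lambda-\mathcal B$ is onto for some $\lambda>0$, then $\mathcal B$ generates a strongly continuous semigroup of contractions.

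Give $L^2$ the equivalent Hilbert norm $\Phi^{1/2}$, for which $\dot\Phi=2\langle\mathcal Ay,y\rangle$. By (13) and the surjectivity of $\mathcal A$, the theorem applies to $\mathcal B=\mathcal A+\gamma\mu$ with $\lambda=\gamma\mu$. So $\mathcal A$ generates a strongly continuous semigroup, and $y(t)=e^{t\mathcal A}y_0$ satisfies

$$
\Phi(y(t))\le e^{-2\gamma\mu t}\,\Phi(y_0)\qquad\text{for all }y_0\in L^2,\ t\ge0.
$$

For a generator $\mathcal A$, the orbit $e^{t\mathcal A}y_0$ is the unique solution with initial value $y_0$ [2, Proposition II.6.4]. The bounds $c\|y\|_{L^2}^2\le\Phi\le C\|y\|_{L^2}^2$ now give the estimate of Theorem 1. ∎

**Remark.** Suppose the gains are fixed and satisfy (4) in the limit $\mu=0$. Then $F(L)$, viewed as a quadratic form in $(h,s)$, converges as $\mu\to0$ to a form that is positive definite by the computation in Step 3. So $F(L)\ge0$ for $\mu$ below a threshold depending on the gains, and one can take $\Phi=E$. The correction $J$ serves only to cover the literal reading of (4), uniformly in the gains.

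## 3. Comparison with the original proof

The Lyapunov function of [5] equals $(1+\mu)\int_0^L(Gh^2+Hv^2)\,dx$, which is $E$ with a constant weight. With weight $1$, the interior term $R$ is replaced by

$$
(GV'-G'V)\,h^2-2H(k+G')\,hv+\Big(\frac{2f}V+2z\Big)v^2+2\nu Hv_x^2.
$$

The coefficients of $h^2$, $hv$ and $v^2$ are all of order $\mu$, so the cross term cannot be treated as a perturbation. In addition, $G'$ involves $V''$, which has a boundary layer at $x=0$. The core of [5] is the study of the resulting determinant, and this is where (5) enters. The weight $r$ removes the term in $hv$, and the determinant with it.

| Part of the proof | In [5] | Here |
|---|---|---|
| Steady state | Boundary-layer expansions of $V'$ and $V''$ (Proposition 2.1, Appendix C) | The bound $0\le HV'\le C\mu$ |
| Interior term | Expansion of a determinant to order $\mu^2$, inside and outside the layer, using (5) (§4.1) | Four product-rule identities and the signs of their coefficients |
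| Boundary terms | Two nested discriminants with viscous corrections (§4.2) | One discriminant, and $J$ for uniformity in the gains |
| Surjectivity | Diagonalization of an auxiliary $3\times3$ system and Lichtner's theory of hyperbolic systems [8] (Appendix D) | Three linear equations in three unknowns |

The functional $\Phi$ is still quadratic and diagonal in $(h,v)$, in agreement with [5, Proposition 3.1]. So the restriction to diagonal Lyapunov functions does not force condition (5). For example, the inflow data simulated in [5, §5], namely $H_0=4$, $V_0=1$ and $g=9.81$, violate (5) but satisfy the hypothesis of Theorem 1.
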